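\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GLn}[1]{\mathrm{GL}(#1,\CC)}
\newcommand{\B}{\mathrm{B}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\spinc}{spin$^c$}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\trace}{Tr}

\begin{document}

\title[CCS-numbers in all odd dimensions]{Cheeger-Chern-Simons numbers as $\tilde\xi$-invariants in all odd dimensions and flat bundles on spherical space forms}
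\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented manifold of dimension $2k-1$ and let $\rho\colon\pi_1(M)\to\GLn{n}$ be an arbitrary representation. We prove that, for every self-adjoint elliptic operator $A$ on $M$, an explicit integral combination of the Atiyah-Patodi-Singer invariants $\txi_{\Lambda^j\rho}(A)$ equals $\deg(A)\,\widehat c_{\rho,k}([M])$ in $\CC/\ZZ$. Here $\widehat c_{\rho,k}$ is the $k$-th Cheeger-Chern-Simons class and $\deg(A)$ is an integer given by the symbol, equal to $1$ for a \spinc{} Dirac operator. This is a case of Theorem~\ref{th:main}, which holds for every complex reductive structure group. It extends the formulae of Arciniega-Nev\'arez, Cisneros-Molina and Romano-Vel\'azquez, which require $\dim M=3$ and either $\rho$ topologically trivial or $M$ a rational homology sphere. We prove a converse: the Cheeger-Chern-Simons numbers are exactly the universal combinations of $\txi$-invariants that do not depend on the \spinc{} structure. We show that the \spinc{} hypothesis cannot be removed from the formula for $\widehat c_{\rho,k}([M])$, and that nevertheless the formula determines the universal class $\widehat c_k$ on every homology class. Finally, we find all the spherical $3$-manifolds whose irreducible flat bundles are classified by rank and Cheeger-Chern-Simons classes. This disproves a conjecture of the same authors.
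\end{abstract}
\maketitle

\section{Introduction}

A representation $\rho\colon\pi_1(M)\to\GLn{n}$ of the fundamental group of a compact oriented manifold of dimension $2k-1$ has two kinds of secondary invariants in $\CC/\ZZ$. The first comes from the classes $\widehat c_{\rho,j}\in H^{2j-1}(M;\CC/\ZZ)$ of Cheeger and Simons \cite{CS}. Following \cite{ACR1}, we call their values on homology classes \emph{CCS-numbers}. The second consists of the invariants $\txi_\rho(A)$ that Atiyah, Patodi and Singer \cite{APS3} extract from the spectrum of a self-adjoint elliptic operator $A$ twisted by $\rho$. Modulo $\QQ$ the two kinds are related through the Chern character, see \cite[\S9]{CS} and \cite{MZ2}. Reduction modulo $\QQ$, however, erases everything when $\rho$ has finite image. Modulo $\ZZ$ the denominators in the index formula make the comparison difficult, as explained in \cite[\S1.1]{Go}.

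Jones and Westbury \cite[Theorem~A]{JW} obtained an equality in $\CC/\ZZ$ for integral homology spheres. For a $3$-manifold $L$ with Dirac operator $D$, Arciniega-Nev\'arez, Cisneros-Molina and Romano-Vel\'azquez identified $\widehat c_{\rho,2}([L])$ with $\txi_\rho(D)$ when $\rho$ is topologically trivial, and with $\txi_\rho(D)-\txi_{\det\rho}(D)$ when $L$ is a rational homology sphere \cite[Theorems~3.3 and~3.9]{ACR1} (see Remark~\ref{rem:sign} for the sign). Also in dimension $3$, Jenquin \cite{Je} used the $\xi$-invariants of virtual representations of compact groups as Chern-Simons actions on spin manifolds.

Here we remove the restrictions on the dimension, the representation, the homology of the manifold and the operator. To a self-adjoint elliptic operator $A$ on $M$ we attach an integer $\deg(A)$, and we prove that for every $\rho$ of rank $n\geq k$
\begin{equation}\label{eq:intro}
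 \deg(A)\,\widehat c_{\rho,k}([M])=\sum_{j=1}^k(-1)^{k-j}\binom{n-j}{k-j}\,\txi_{\Lambda^j\rho}(A)\qquad\text{in }\CC/\ZZ.
\end{equation}
The Dirac operator of any \spinc{} structure has degree $1$. Formula \eqref{eq:intro} is a case of Theorem~\ref{th:main}, which treats any complex reductive group $G$, connected or not, and any virtual representation in the $2k$-th term of Atiyah's filtration of the representation ring $R(G)$. In particular it covers all integral polynomials in the Chern classes, and the Euler class of flat $\mathrm{Spin}(2k,\CC)$-bundles.

The combination of exterior powers in \eqref{eq:intro} is Grothendieck's operation $\gamma^k$, and the relation of the filtration with Chern classes goes back to Atiyah \cite{At}. Gilkey \cite{Gi} used $\eta$-invariants and the augmentation ideal to study the K-theory of spherical space forms. Liu and Ma \cite{LM} used $\gamma$-operations in differential K-theory to localize $\eta$-invariants. It is also known that the Cheeger-Chern-Simons classes factor through multiplicative or differential K-theory \cite{Pe,Be,Bu}. That factorization is not additive, and Theorem~\ref{th:spinc} below shows that it does not by itself yield a formula like \eqref{eq:intro}. As in \cite{ACR1}, our proof applies the Index Theorem for flat bundles to a trivialized bundle. The additional step is to trivialize a \emph{virtual} bundle over a skeleton of $\B G$, and to show that its Chern-Simons form is concentrated in the top degree, where it represents the integral differential character.

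Next we examine how far the formula reaches. Using a theorem of Suslin, we show in Theorem~\ref{th:universal} that it determines the universal class $\widehat c_k$ on all homology classes. In Theorem~\ref{th:converse} we prove that a universal combination of $\txi$-invariants is a CCS-number if and only if it is independent of the \spinc{} structure. In Theorem~\ref{th:spinc} we give oriented manifolds, in every odd dimension at least $5$, on which $\widehat c_{\rho,k}([M])$ is not a combination of $\txi$-invariants of any elliptic operators.

Finally we turn to links of quotient surface singularities. In \cite[Theorem~2]{ACR2} it is stated that irreducible flat bundles on a spherical $3$-manifold are classified by their rank and their classes $\widehat c_1$ and $\widehat c_2$, with one dihedral family left as \cite[Conjecture~5.18]{ACR2}. Theorem~\ref{th:class} decides the question for all spherical $3$-manifolds. The classification fails exactly for the groups of dihedral type $q$ with $q$ composite and different from $4$ and $9$. So the conjecture is false, and the binary dihedral case of that theorem needs a restriction.

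\section{Characteristic classes of virtual representations}\label{sec:pre}

In this section we fix notation for differential characters and describe Atiyah's filtration by means of differential forms. Throughout, $k\geq1$ and $G$ is a complex reductive group, that is, the complexification of a compact Lie group $G_c$, possibly disconnected or finite. Compact manifolds are connected and have no boundary.

\subsection{Cheeger-Chern-Simons classes}

The Weil homomorphism identifies $H^{2j}(\B G;\CC)$ with the space of $G$-invariant homogeneous polynomials of degree $j$ on the Lie algebra, and $H^{\mathrm{odd}}(\B G;\CC)=0$. For $u\in H^{2k}(\B G;\ZZ)$ let $P_u$ be the polynomial corresponding to its image in complex cohomology.

Let $P$ be an invariant polynomial and $\nabla$ a connection on a principal $G$-bundle $Q\to X$. We write $P(\nabla)$ for the characteristic form. The segment between two connections gives the Chern-Simons form $TP(\nabla_1,\nabla_0)$, which satisfies $dTP(\nabla_1,\nabla_0)=P(\nabla_1)-P(\nabla_0)$ and
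\begin{equation}\label{eq:cocycle}
 TP(\nabla_2,\nabla_0)\equiv TP(\nabla_2,\nabla_1)+TP(\nabla_1,\nabla_0)\quad\text{modulo exact forms}.
\end{equation}

Cheeger and Simons \cite[\S\S1, 2, 4]{CS} associate with $u$ and $\nabla$ a homomorphism $\widehat u(\nabla)$ from the smooth $(2k-1)$-cycles of $X$ to $\CC/\ZZ$. It is natural under pull-back and has the following two properties. If $mz=\partial w$ with $m\geq1$, and $c$ is an integral cocycle representing $u(Q)$, then
\begin{equation}\label{eq:torsion}
 \widehat u(\nabla)(z)=\frac1m\Bigl(\int_wP_u(\nabla)-c(w)\Bigr)\mod\ZZ.
\end{equation}
For two connections and any cycle $z$,
\begin{equation}\label{eq:variation}
 \widehat u(\nabla_1)(z)-\widehat u(\nabla_0)(z)=\int_zTP_u(\nabla_1,\nabla_0)\mod\ZZ.
\end{equation}

A homomorphism $\rho\colon\pi_1(X)\to G$ defines a principal bundle with a flat connection $\nabla_\rho$, and then $\widehat u(\nabla_\rho)$ is a cohomology class
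\[
 \widehat u_\rho\in H^{2k-1}(X;\CC/\ZZ)=\mathrm{Hom}(H_{2k-1}(X;\ZZ),\CC/\ZZ).
\]
It is pulled back from a universal class on $\B G^d$, where $G^d$ is $G$ with the discrete topology \cite[\S8]{CS}. We call its values \emph{CCS-numbers}. For $G=\GLn n$ and $u=c_k$ it is the class $\widehat c_{\rho,k}$.

\subsection{Atiyah's filtration and leading classes}\label{ssec:filtration}

Let $R(G)=R(G_c)$ be the ring of virtual holomorphic representations, which we identify with their characters. For a representation $\theta$ let $\ch_j(\theta)$ be the part of degree $j$ of the invariant series $Y\mapsto\trace\exp\bigl(\frac{i}{2\pi}d\theta(Y)\bigr)$. We extend $\ch_j$ additively to $R(G)$.

Embed $G_c$ in a unitary group, and let $B$ be the quotient by $G_c$ of a highly connected Stiefel manifold. Then $B$ is a compact manifold with a principal $G$-bundle $Q_B$, and we may assume that the classifying map $B\to\B G$ is $(2k+4)$-connected. Fix a connection $\nabla_B$ on $Q_B$ and a smooth triangulation of $B$, with skeleta $B^{(j)}$. Following \cite{At,AH}, set
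\[
 R_{2k}(G)=\ker\bigl(R(G)\to K(B^{(2k-1)})\bigr),
\]
where the map takes associated bundles. By cellular approximation this ideal does not depend on the choices.

Let $\theta\in R_{2k}(G)$. Write $\theta=\theta^+-\theta^-$ with $\theta^\pm$ representations, and let $(E^\pm,\nabla_B^\pm)$ be the associated bundles with connection on $B$. After adding the same trivial representation to $\theta^+$ and $\theta^-$, these bundles are isomorphic over $B^{(2k-1)}$. Hence there is a smooth isomorphism $\phi\colon E^+|_U\to E^-|_U$ over an open neighbourhood $U$ which deformation retracts to $B^{(2k-1)}$. Put
\begin{equation}\label{eq:tau}
 \tau_j=T\!\ch_j(\nabla_B^+,\phi^*\nabla_B^-)\in\Omega^{2j-1}(U),\qquad\text{so that}\quad d\tau_j=\ch_j(\theta)(\nabla_B).
\end{equation}
For an oriented $2k$-simplex $e$ of $B$ define
\begin{equation}\label{eq:c}
 c(e)=\int_e\ch_k(\theta)(\nabla_B)-\int_{\partial e}\tau_k.
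\end{equation}

\begin{lemma}\label{lem:leading}
We have $\ch_j(\theta)=0$ for $j<k$. The cochain $c$ is an integral cocycle, and its class $u\in H^{2k}(B;\ZZ)=H^{2k}(\B G;\ZZ)$ satisfies $P_u=\ch_k(\theta)$.
\end{lemma}

\begin{proof}
For $j<k$ the restriction $H^{2j}(\B G;\CC)\to H^{2j}(B^{(2k-1)};\CC)$ is injective and kills $\ch_j(\theta)$. This is the first assertion.

Choose a connection $\nabla'$ on $E^-$ which corresponds to $\nabla_B^+$ under $\phi$ near $B^{(2k-1)}$. By Stokes' theorem, $c(e)=\int_e\bigl(\ch_k(\nabla_B^+)-\ch_k(\nabla')\bigr)$. This is the Chern character number of the bundle on the double $\Sp^{2k}$ of $e$ obtained by gluing $E^+|_e$ to $E^-|_e$ with $\phi$. It is an integer by Bott's integrality theorem.

On a simplicial cycle the boundary terms in \eqref{eq:c} cancel, so $c$ agrees on cycles with integration of the closed form $\ch_k(\theta)(\nabla_B)$. Therefore $c$ vanishes on boundaries and $P_u=\ch_k(\theta)$.
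\end{proof}

\begin{definition}\label{def:leading}
A class $u\in H^{2k}(\B G;\ZZ)$ obtained in this way, for some choice of $\theta^\pm$ and $\phi$, is a \emph{leading class} of $\theta\in R_{2k}(G)$.
\end{definition}

Leading classes represent $\theta$ in the Atiyah-Hirzebruch spectral sequence. They may be torsion and they need not be unique. In the absence of torsion they are easy to find.

\begin{lemma}\label{lem:tf}
Suppose that $H^*(\B G;\ZZ)$ is torsion free. Then $\theta\in R_{2k}(G)$ if and only if $\ch_j(\theta)=0$ for $0\leq j<k$. In that case the leading class is the unique $u$ with $P_u=\ch_k(\theta)$.
\end{lemma}

\begin{proof}
In degrees below $2k-1$ the skeleton $B^{(2k-1)}$ has the cohomology of $\B G$. Since $H^{2k-1}(B;\ZZ)=0$, the coboundary embeds $H^{2k-1}(B^{(2k-1)};\ZZ)$ in the group of $2k$-cochains of $B$. So $B^{(2k-1)}$ has torsion free cohomology, and the Chern character is injective on its K-theory \cite[\S2.5]{AH}. This proves that the condition is sufficient. The rest follows from Lemma~\ref{lem:leading}.
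\end{proof}

\begin{example}\label{ex:GL}
Let $G=\GLn n$. Then $R(G)$ is the ring of symmetric integral Laurent polynomials in the eigenvalues $t_1,\dots,t_n$. The ring $H^*(\B G;\ZZ)$ consists of the symmetric integral polynomials in the Chern roots $x_1,\dots,x_n$, and $\ch$ is the substitution $t_a=e^{x_a}$. For $u\in H^{2k}(\B G;\ZZ)$ and a matrix $Y$, let $u(Y)$ be the value of $u$ on the eigenvalues of $Y$. By Lemma~\ref{lem:tf} the virtual characters
\[
 \theta_u(g)=u(g-I)\qquad\text{and}\qquad\theta'_u(g)=u(I-g^{-1})
\]
lie in $R_{2k}(G)$ and have leading class $u$. We write $\gamma_k=\theta_{c_k}$. Expanding $\prod_a\bigl((1-s)+st_a\bigr)$ in powers of $s$ gives, for $n\geq k$,
\begin{equation}\label{eq:gamma}
 \gamma_k=\sum_{j=0}^k(-1)^{k-j}\binom{n-j}{k-j}\Lambda^j.
\end{equation}
\end{example}

\begin{example}\label{ex:spin}
Let $G=\mathrm{Spin}(2k,\CC)$, with half-spin representations $\Delta^\pm$. The real vector bundle of rank $2k$ over $B$ has a unit section near $B^{(2k-1)}$, and Clifford multiplication by this section is an isomorphism $\phi$ between the half-spinor bundles. Clifford multiplication represents a generator of $K(\RR^{2k})$ \cite{ABS}. Hence $c$ is, up to a sign fixed by the labelling of $\Delta^\pm$, the obstruction cocycle of the section. With the appropriate labelling, the Euler class is a leading class of $\Delta^+-\Delta^-\in R_{2k}(G)$.
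\end{example}

\section{CCS-numbers of compact oriented odd-dimensional manifolds}\label{sec:main}

In this section we prove the main theorem and specialize it to $\GLn n$ and to dimension $3$. We denote by $M$ a compact oriented manifold of dimension $2k-1$.

\subsection{The index theorem for flat bundles}

Let $A$ be a self-adjoint elliptic pseudodifferential operator of positive order on $M$, and let $\xi(A)=\frac12(\dim\ker A+\eta(A))$. For a representation $\alpha$ of $\pi_1(M)$, let $V_\alpha$ be the flat vector bundle and $A_\alpha$ the twisted operator. Set
\[
 \txi_\alpha(A)=\xi(A_\alpha)-\dim(\alpha)\,\xi(A)\in\CC/\ZZ.
\]
For non-unitary $\alpha$ see \cite[p.~93]{APS3} and \cite{MZ1}. This invariant is additive in $\alpha$ and vanishes on trivial representations. We extend it to virtual representations.

Let $\sigma(A)\in K^1(T^*M)$ be the symbol class. Define
\[
 \mathcal J(A)=\pm\,\pi_!\bigl(\ch\sigma(A)\bigr)\cdot\mathrm{Td}(TM\otimes\CC)\in H^{\mathrm{even}}(M;\QQ),
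\]
where $\pi_!$ is integration along the fibres of $T^*M$. The sign depends only on $k$ and is that of the cohomological index formula. We need the following case of the Index Theorem for flat bundles.

\begin{theorem}[{\cite[(5.3)]{APS3}}]\label{th:APS}
Let $\alpha,\alpha'$ be representations of $\pi_1(M)$ and let $\psi\colon V_\alpha\to V_{\alpha'}$ be an isomorphism of smooth vector bundles. Put $\beta=[T\!\ch(\nabla_\alpha,\psi^*\nabla_{\alpha'})]\in H^{\mathrm{odd}}(M;\CC)$. Then
\[
 \txi_\alpha(A)-\txi_{\alpha'}(A)=\bigl(\beta\cdot\mathcal J(A)\bigr)[M]\mod\ZZ.
\]
\end{theorem}

To read this off from \cite[\S5]{APS3}, recall that $[\alpha]\in K^{-1}(M;\CC/\ZZ)$ is built from a trivialization of a multiple of $V_\alpha$, as the sum of a $\QQ/\ZZ$-part and a $\CC$-part. Use for $\alpha$ and $\alpha'$ trivializations that correspond under $\psi$. Then the $\QQ/\ZZ$-parts agree, and the Chern characters of the $\CC$-parts differ by the Chern-Simons class of the two flat connections.

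\begin{definition}
The \emph{degree} $\deg(A)$ is the component of $\mathcal J(A)$ in $H^0(M;\QQ)=\QQ$.
\end{definition}

The degree is an integer: up to sign, it is the restriction of $\sigma(A)$ to a fibre, which lies in $K^1(\RR^{2k-1})\cong\ZZ$. For the Dirac operator $D$ of a \spinc{} structure with determinant line bundle $\ell$, we choose the sign of Clifford multiplication so that
\[
 \mathcal J(D)=e^{c_1(\ell)/2}\widehat A(M),\qquad\text{and hence}\quad\deg(D)=1.
\]
This is the convention in which the index on a manifold with boundary $M$ is the integral of the index density minus $\xi(D)$ \cite{APS1}. The odd signature operator exists on every oriented $M$. It is locally a Dirac operator twisted by the spinor bundle, so its degree is $\pm2^{k-1}$.

\subsection{The top CCS-numbers of \texorpdfstring{$\rho$}{rho}}

\begin{theorem}\label{th:main}
Let $G$ be a complex reductive group, let $\theta\in R_{2k}(G)$ and let $u\in H^{2k}(\B G;\ZZ)$ be any leading class of $\theta$. Let $M$ be a compact oriented manifold of dimension $2k-1$. Then, for every homomorphism $\rho\colon\pi_1(M)\to G$ and every self-adjoint elliptic operator $A$ on $M$,
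\[
 \txi_{\theta\circ\rho}(A)=\deg(A)\,\widehat u_\rho([M])\qquad\text{in }\CC/\ZZ.
\]
In particular, $\widehat u_\rho([M])=\txi_{\theta\circ\rho}(D)$ for the Dirac operator $D$ of any \spinc{} structure on $M$.
\end{theorem}

\begin{proof}
Let $\theta^\pm$, $\phi$, $U$, $\tau_j$ and $c$ be the data of Subsection~\ref{ssec:filtration} which define $u$. We first determine the forms $\tau_j$ on $U$, and then transport them to $M$.

\emph{Step 1: $\tau_j$ is exact for $j<k$.} It is closed by \eqref{eq:tau} and Lemma~\ref{lem:leading}. Since $2j-1\leq2k-3$, we have
\[
 H^{2j-1}(U;\CC)=H^{2j-1}(B^{(2k-1)};\CC)=H^{2j-1}(\B G;\CC)=0.
\]

\emph{Step 2: for every smooth $(2k-1)$-cycle $z$ in $U$,}
\begin{equation}\label{eq:step2}
 \widehat u(\nabla_B)(z)=\int_z\tau_k\mod\ZZ.
\end{equation}
If we add to $z$ the boundary of a chain $w$ in $U$, both sides change by $\int_wP_u(\nabla_B)$, because $d\tau_k=P_u(\nabla_B)$. So we may assume that $z$ is a simplicial cycle of $B^{(2k-1)}$. As $H_{2k-1}(B;\QQ)=0$, there are $m\geq1$ and a simplicial chain $w$ of $B$ with $\partial w=mz$. By \eqref{eq:torsion} and \eqref{eq:c},
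\[
 \widehat u(\nabla_B)(z)=\frac1m\Bigl(\int_wP_u(\nabla_B)-c(w)\Bigr)=\frac1m\int_{\partial w}\tau_k=\int_z\tau_k\mod\ZZ.
\]
The division by $m$ causes no ambiguity, since \eqref{eq:c} is an equality of complex numbers.

\emph{Step 3: the Chern-Simons class on $M$.} The principal bundle of $\rho$ is isomorphic to $f^*Q_B$ for some map $f\colon M\to B$. Since $\dim M=2k-1$, cellular approximation followed by smoothing lets us take $f$ smooth with image in $U$. The bundle now has two connections, $\nabla_1=\nabla_\rho$ and $\nabla_0=f^*\nabla_B$. Let $\nabla_1^\pm$ and $\nabla_0^\pm$ be the connections they induce on $V_{\theta^\pm\circ\rho}\cong f^*E^\pm$. The map $\psi=f^*\phi$ is an isomorphism $V_{\theta^+\circ\rho}\to V_{\theta^-\circ\rho}$. By \eqref{eq:cocycle}, modulo exact forms,
\begin{align*}
 T\!\ch_j(\nabla_1^+,\psi^*\nabla_1^-)
 &\equiv T\!\ch_j(\nabla_1^+,\nabla_0^+)+T\!\ch_j(\nabla_0^+,\psi^*\nabla_0^-)-T\!\ch_j(\nabla_1^-,\nabla_0^-)\\
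 &=f^*\tau_j+T\bigl(\ch_j(\theta)\bigr)(\nabla_1,\nabla_0).
\end{align*}
The last equality holds because the segment from $\nabla_0$ to $\nabla_1$ induces the segments from $\nabla_0^\pm$ to $\nabla_1^\pm$.

For $j<k$, the first summand is exact by Step~1, and the second is zero because the polynomial $\ch_j(\theta)$ is zero. For $j>k$ the forms vanish by dimension. Hence the class $\beta=[T\!\ch(\nabla_1^+,\psi^*\nabla_1^-)]$ lies in $H^{2k-1}(M;\CC)$. By \eqref{eq:step2}, naturality and \eqref{eq:variation}, we have modulo $\ZZ$
\begin{align*}
 \beta[M]&=\int_Mf^*\tau_k+\int_MTP_u(\nabla_1,\nabla_0)\\
 &=\widehat u(\nabla_0)([M])+\bigl(\widehat u(\nabla_1)-\widehat u(\nabla_0)\bigr)([M])=\widehat u_\rho([M]).
\end{align*}

\emph{Step 4: conclusion.} Since $\beta$ has top degree, $\beta\cdot\mathcal J(A)=\deg(A)\beta$. Theorem~\ref{th:APS} gives $\txi_{\theta\circ\rho}(A)=\deg(A)\,\beta[M]$ modulo $\ZZ$. As $\deg(A)$ is an integer, Step~3 completes the proof.
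\end{proof}

Example~\ref{ex:GL} makes the theorem explicit for linear representations.

\begin{corollary}\label{cor:GL}
For every $\rho\colon\pi_1(M)\to\GLn n$ and every $u\in H^{2k}(\B\GLn n;\ZZ)$ we have $\txi_{\theta_u\circ\rho}(A)=\deg(A)\,\widehat u_\rho([M])$. In particular \eqref{eq:intro} holds, and if $M$ is \spinc{} and $n\geq k$, then
\[
 \widehat c_{\rho,k}([M])=\sum_{j=1}^k(-1)^{k-j}\binom{n-j}{k-j}\txi_{\Lambda^j\rho}(D).
\]
\end{corollary}

For instance, on a \spinc{} manifold of dimension $5$,
\[
 \widehat c_{\rho,3}([M])=\txi_{\Lambda^3\rho}(D)-(n-2)\,\txi_{\Lambda^2\rho}(D)+\binom{n-1}{2}\txi_\rho(D).
\]
Similarly, by Example~\ref{ex:spin}, the secondary Euler number of $\rho\colon\pi_1(M)\to\mathrm{Spin}(2k,\CC)$ on a \spinc{} manifold is $\txi_{\Delta^+\circ\rho}(D)-\txi_{\Delta^-\circ\rho}(D)$.

\subsection{CCS-numbers of arbitrary 3-manifolds}

\begin{corollary}\label{cor:3}
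Let $L$ be any compact oriented $3$-manifold, $D$ the Dirac operator of any \spinc{} structure on $L$, and $\rho\colon\pi_1(L)\to\GLn n$ any representation. Then
\[
 \widehat c_{\rho,2}([L])=\txi_{\det\rho}(D)-\txi_\rho(D).
\]
If $D$ comes from a spin structure and $V_\rho$ is topologically trivial, then $\txi_{\det\rho}(D)=0$.
\end{corollary}

\begin{proof}
The virtual representation $\theta=\Lambda^n-\Lambda^1+(n-1)$ has $\ch_0(\theta)=\ch_1(\theta)=0$ and $\ch_2(\theta)=\frac12c_1^2-(\frac12c_1^2-c_2)=c_2$. The formula follows from Lemma~\ref{lem:tf} and Theorem~\ref{th:main}.

If $V_\rho$ is trivial, the flat connection on $V_{\det\rho}$ is $d+a$ for a closed $1$-form $a$. The class $[T\!\ch(d+a,d)]$ is then a multiple of $[a]\in H^1(L;\CC)$. For a spin structure $\mathcal J(D)=1$, so Theorem~\ref{th:APS} gives $\txi_{\det\rho}(D)=0$.
\end{proof}

\begin{remark}\label{rem:sign}
The opposite Clifford multiplication gives the Dirac operator $-D$, of degree $-1$. Written for that operator, Corollary~\ref{cor:3} has the signs of \cite{ACR1}, and it contains Theorems~3.3 and~3.9 of that article.
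\end{remark}

\section{CCS-numbers with respect to arbitrary homology classes}\label{sec:universal}

In this section we show that Corollary~\ref{cor:GL} determines all the values of $\widehat c_k$. A homology class of a group need not be represented by a manifold, but this difficulty disappears in the stable general linear group.

Let $X=\B\mathrm{GL}(\CC)^d$, where $\mathrm{GL}(\CC)=\varinjlim\GLn n$, and let $\widehat c_k\colon H_{2k-1}(X;\ZZ)\to\CC/\ZZ$ be the universal class. For a representation $\rho$ of a discrete group $\Gamma$ and $\nu\in H_{2k-1}(\B\Gamma;\ZZ)$, the corresponding CCS-number is $\widehat c_k(\rho)(\nu)=\widehat c_k(\rho_*\nu)$. For a representation $\alpha$ of $\pi_1(M)$, write $\langle M,\alpha\rangle\in H_{2k-1}(X;\ZZ)$ for the image of $[M]$.

\begin{lemma}\label{lem:framed}
Every element of $H_{2k-1}(X;\ZZ)$ has the form $\langle M,\alpha\rangle$ with $M$ stably parallelizable.
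\end{lemma}

\begin{proof}
Put $d=2k-1$. Suslin \cite{Su} proved that the map from $X$ to the classifying space of the topological group $\mathrm{GL}(\CC)$ is an isomorphism on homology with finite coefficients. Hence $H_d(X;\ZZ/m)=0$ for every $m\geq1$. The group $H_d(X;\ZZ)\otimes\ZZ/m$ embeds in it, so $H_d(X;\ZZ)$ is divisible.

Consider the Atiyah-Hirzebruch spectral sequence for the framed bordism of $X$. For $2\leq r\leq d$, the differential leaving $E^r_{d,0}$ takes values in a subquotient of $H_{d-r}(X;\pi^s_{r-1})$. This group is annihilated by the order of the finite stable stem $\pi^s_{r-1}$. So, with $N=\prod_{i=1}^{d-1}|\pi_i^s|$, every element of $N\cdot H_d(X;\ZZ)$ is represented by a framed manifold. By divisibility this subgroup is all of $H_d(X;\ZZ)$.

Since $X$ is connected, the manifold $M$ can be taken connected. The map $M\to X$ is given by a homomorphism $\pi_1(M)\to\mathrm{GL}(\CC)$, whose image lies in some $\GLn n$ because $\pi_1(M)$ is finitely generated.
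\end{proof}

\begin{theorem}\label{th:universal}
The class $\widehat c_k$ is the unique map $H_{2k-1}(X;\ZZ)\to\CC/\ZZ$ which sends $\langle M,\alpha\rangle$ to $\txi_{\gamma_k\circ\alpha}(D)$ for every compact spin manifold $M$ of dimension $2k-1$ and every representation $\alpha$ of $\pi_1(M)$. In particular, for any $\Gamma$, $\rho$ and $\nu$ as above there is such a pair with $\langle M,\alpha\rangle=\rho_*\nu$, and for each pair with this property
\[
 \widehat c_k(\rho)(\nu)=\txi_{\gamma_k\circ\alpha}(D).
\]
\end{theorem}

\begin{proof}
By naturality and Corollary~\ref{cor:GL}, $\widehat c_k(\langle M,\alpha\rangle)=\widehat c_{\alpha,k}([M])=\txi_{\gamma_k\circ\alpha}(D)$. Stably parallelizable manifolds are spin, so by Lemma~\ref{lem:framed} these elements exhaust $H_{2k-1}(X;\ZZ)$.
\end{proof}

\section{CCS-numbers of \texorpdfstring{$\Sp^{2k-1}/\Gamma$}{spherical space forms} and two converses}\label{sec:space}

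In this section we compute the top CCS-numbers of spherical space forms. We then use these manifolds to test the hypotheses of Theorem~\ref{th:main}.

\subsection{A closed formula}

Let $\Gamma\subset\mathrm U(k)$ be a finite group acting freely on $\Sp^{2k-1}$. Give $M=\Sp^{2k-1}/\Gamma$ the orientation and the \spinc{} structure induced by the unit ball of $\CC^k$. The bundle $V_\alpha$ is the quotient of $\Sp^{2k-1}\times\CC^n$ by the diagonal action. For a virtual character $\chi$ of $\Gamma$ with $\chi(1)=0$ one has the classical formula
\begin{equation}\label{eq:donnelly}
 \txi_\chi(D)=\frac1{|\Gamma|}\sum_{g\neq1}\frac{\chi(g)}{\det(I-g^{-1})}\mod\ZZ,
\end{equation}
see \cite[\S2]{APS2} and \cite{Do,Gi}. It comes from the equivariant index theorem on the ball, where the only fixed point of $g\neq1$ contributes $\det(I-g^{-1})^{-1}$.

\begin{proposition}\label{prop:space}
For every $\rho\colon\Gamma\to\GLn n$ and $u\in H^{2k}(\B\GLn n;\ZZ)$,
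\[
 \widehat u_\rho([\Sp^{2k-1}/\Gamma])=\frac1{|\Gamma|}\sum_{g\neq1}\frac{u(I-\rho(g))}{\det(I-g)}\mod\ZZ.
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:main} to the character $\theta_u'$ of Example~\ref{ex:GL}, use \eqref{eq:donnelly}, and replace $g$ by $g^{-1}$.
\end{proof}

\begin{remark}
For the natural representation and $u=c_k$ every summand is $1$, so the CCS-number is $-1/|\Gamma|$. For $k=2$ this is, up to orientation, the value which is read from tables in \cite{ACR1} and used there to recover the spectrum of rational double points.
\end{remark}

\subsection{The \texorpdfstring{$\txi$}{xi}-invariants that are CCS-numbers}

\begin{theorem}\label{th:converse}
Let $G$ be connected with $H^*(\B G;\ZZ)$ torsion free, for instance $G=\GLn n$. Let $\theta\in R(G)$ have virtual dimension zero. The following are equivalent, where $M$ ranges over the compact \spinc{} manifolds of dimension $2k-1$ and $\rho$ over the homomorphisms $\pi_1(M)\to G$.
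\begin{enumerate}
 \item $\theta\in R_{2k}(G)$.
 \item There is $u\in H^{2k}(\B G;\ZZ)$ with $\txi_{\theta\circ\rho}(D)=\widehat u_\rho([M])$ for all $M$ and $\rho$.
 \item For all $M$ and $\rho$, the invariant $\txi_{\theta\circ\rho}(D)$ is the same for all the \spinc{} structures of the oriented manifold $M$.
\end{enumerate}
Moreover, $\txi_{\theta\circ\rho}(D)=0$ for all $M$ and $\rho$ if and only if $\theta\in R_{2k+2}(G)$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:main} shows that (1) implies (2), and (2) clearly implies (3). If $\theta\in R_{2k+2}(G)$, then (1) holds and the leading class in degree $2k$ is zero by Lemma~\ref{lem:tf}, so all the invariants vanish.

Suppose now that $\theta\notin R_{2k+2}(G)$. By Lemma~\ref{lem:tf}, the least $j$ with $\ch_j(\theta)\neq0$ satisfies $1\leq j\leq k$. A non-zero invariant polynomial has non-zero restriction to a Cartan subalgebra, in which the cocharacter lattice is Zariski dense. So there is a cocharacter $\lambda\colon\CC^*\to G$ on whose derivative $\ch_j(\theta)$ does not vanish. The Laurent polynomial $\theta(\lambda(t))$ then has a zero of order exactly $j$ at $t=1$, that is,
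\[
 \theta(\lambda(t))=(1-t^{-1})^jh(t),\qquad h\in\ZZ[t,t^{-1}],\quad h(1)\neq0.
\]
Take $l>|h(1)|$ and let $\Gamma$ be the group of $l$-th roots of unity, acting by scalars on $\CC^k$. Put $M=\Sp^{2k-1}/\Gamma$ and $\rho=\lambda|_\Gamma$. Regard $t$ as a character of $\Gamma$, and set $\chi=(1-t^{-1})^{k-j}\cdot(\theta\circ\rho)$. By \eqref{eq:donnelly},
\begin{equation}\label{eq:test}
 \txi_\chi(D)=\frac1l\sum_{\zeta^l=1,\ \zeta\neq1}h(\zeta)=-\frac{h(1)}{l}\neq0\qquad\text{in }\CC/\ZZ.
\end{equation}
Let $D^{(i)}$ be the Dirac operator of the \spinc{} structure obtained by twisting with the flat line bundle of $t^{-i}$. Since $\theta$ has dimension zero,
\[
 \txi_\chi(D)=\sum_{i=0}^{k-j}(-1)^i\binom{k-j}{i}\txi_{\theta\circ\rho}(D^{(i)}).
\]
By \eqref{eq:test} the invariants $\txi_{\theta\circ\rho}(D^{(i)})$ are not all zero, which proves the last assertion. If (1) fails, then $j<k$ and the coefficients of this sum add up to zero. So the invariants are not all equal, and (3) fails.
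\end{proof}

Thus, for $\GLn n$, the virtual representations of dimension zero which compute $\widehat u_\rho([M])$ for all $M$ and $\rho$ are exactly the elements of $\theta_u+R_{2k+2}(\GLn n)$.

\subsection{Manifolds without a \texorpdfstring{\spinc{}}{spin-c} structure}

\begin{lemma}\label{lem:even}
If the compact oriented manifold $M$ is not \spinc, then every self-adjoint elliptic operator on $M$ has even degree.
\end{lemma}

\begin{proof}
The group $K^1(T^*M)$ is the reduced $K^1$ of the Thom space of $T^*M$. The lowest non-zero reduced cohomology group of this space is generated by the Thom class $v$, of degree $2k-1$. In the Atiyah-Hirzebruch spectral sequence the edge homomorphism is restriction to a fibre, so it sends $\sigma(A)$ to $\pm\deg(A)v$. Hence $\deg(A)v$ is killed by $d_3$, which is the integral Steenrod operation $Sq^3$ \cite[\S2]{AH}. Since $Sq^3v=W_3(M)v$, we get $\deg(A)W_3(M)=0$. If $M$ is not \spinc, the class $W_3(M)$ has order two.
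\end{proof}

This leaves open the possibility of a formula with several operators, twisted by representations outside $R_{2k}$. The next theorem excludes it.

\begin{theorem}\label{th:spinc}
Let $N$ be a compact oriented manifold of dimension $2k-1\geq5$ and let $M=N\mathbin{\#}\RR P^{2k-1}$. The following are equivalent.
\begin{enumerate}
 \item $N$ is \spinc.
 \item There are self-adjoint elliptic operators $A_1,\dots,A_m$ on $M$ and $\theta_1,\dots,\theta_m\in R(\GLn k)$ such that $\widehat c_{\rho,k}([M])=\sum_i\txi_{\theta_i\circ\rho}(A_i)$ for every $\rho\colon\pi_1(M)\to\GLn k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\RR P^{2k-1}$ is \spinc, $M$ is \spinc{} if and only if $N$ is. So (1) implies (2) by Corollary~\ref{cor:GL}.

Assume that $N$ is not \spinc. The collapsing map $M\to\RR P^{2k-1}$ has degree one and induces a character $s\colon\pi_1(M)\to\{\pm1\}$. For $S\subset F=\{1,\dots,k\}$ let $\rho_S$ be the diagonal representation with entry $s$ in the positions of $S$ and $1$ elsewhere. By naturality and Proposition~\ref{prop:space}, $\widehat c_{\rho_S,k}([M])$ is $\frac12$ for $S=F$ and $0$ otherwise. Therefore
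\begin{equation}\label{eq:half}
 \sum_{S\subset F}(-1)^{k-|S|}\,\widehat c_{\rho_S,k}([M])=\tfrac12.
\end{equation}

Given $\theta\in R(\GLn k)$, set $\theta^\flat(t_1,\dots,t_k)=\sum_S(-1)^{k-|S|}\theta(t_S)$, where $t_S$ is obtained by replacing $t_a$ with $1$ for $a\notin S$. This symmetric Laurent polynomial vanishes whenever some $t_a$ equals $1$. Hence $\theta^\flat=h\prod_a(t_a-1)$ with $h\in R(\GLn k)$. By Lemma~\ref{lem:tf}, $\theta^\flat$ lies in $R_{2k}(\GLn k)$ and has leading class $b\,c_k$, where $b=h(1,\dots,1)\in\ZZ$. For every operator $A$, Theorem~\ref{th:main} and Lemma~\ref{lem:even} give
\[
 \sum_{S\subset F}(-1)^{k-|S|}\,\txi_{\theta\circ\rho_S}(A)=\txi_{\theta^\flat\circ\rho_F}(A)=\frac{b\deg(A)}2=0\qquad\text{in }\CC/\ZZ.
\]
Together with \eqref{eq:half}, this shows that (2) fails.
\end{proof}

The Wu manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$ and its products with spheres of positive even dimension are not \spinc. So (2) fails for some $M$ in every odd dimension at least $5$.

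\section{Applications to quotient surface singularities}\label{sec:sing}

In this section we determine when rank and CCS-numbers distinguish the irreducible flat bundles on the link $L=\Sp^3/\Gamma$ of a quotient singularity $(\CC^2/\Gamma,0)$. These bundles correspond to the irreducible representations of $\Gamma$, and so to the indecomposable reflexive modules on the singularity \cite{He}.

\subsection{The groups}

A finite group acting freely and isometrically on $\Sp^3$ is isomorphic to $\Gamma_0\times\mathsf C_l$, where $\mathsf C_l$ is cyclic of order prime to $|\Gamma_0|$ and $\Gamma_0$ is in the following list (see \cite{Mi} and \cite[\S2]{ACR2}):
\begin{itemize}
 \item the trivial group, the binary octahedral group $\mathsf{BO}$ or the binary icosahedral group $\mathsf{BI}$;
 \item $P'_{8\cdot3^a}=Q_8\rtimes\mathsf C_{3^a}$ with $a\geq1$, which for $a=1$ is the binary tetrahedral group $\mathsf{BT}$;
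 \item the binary dihedral group $\mathsf{BD}_{2q}$ of order $4q$, with $q\geq2$ even;
 \item $D_{2^aq}=\langle x,y\mid x^{2^a}=y^q=1,\ xyx^{-1}=y^{-1}\rangle$ with $a\geq2$ and $q\geq3$ odd, which for $a=2$ is $\mathsf{BD}_{2q}$.
\end{itemize}
In the last two cases we say that $\Gamma$ is of \emph{dihedral type $q$}. We say that $\Gamma$ is \emph{separated} if any two irreducible representations with the same rank and the same classes $\widehat c_{\rho,1}$ and $\widehat c_{\rho,2}$ on $L$ are isomorphic.

\begin{lemma}\label{lem:reduction}
Two representations of $\Gamma$ have the same classes $\widehat c_{\rho,1}$ and $\widehat c_{\rho,2}$ on $L$ if and only if they have the same determinant and the same class $c_2(\rho)\in H^4(\B\Gamma;\ZZ)$. Moreover, $\Gamma_0\times\mathsf C_l$ is separated if and only if $\Gamma_0$ is.
\end{lemma}

\begin{proof}
Up to sign, $\widehat c_{\rho,1}$ is $\frac1{2\pi i}\log\det\rho$. The space $\B\Gamma$ is obtained from $L$ by attaching cells of dimension at least $4$, so $H^3(\B\Gamma;\CC/\ZZ)$ injects into $H^3(L;\CC/\ZZ)$. Since $\Gamma$ is finite, the Bockstein map $H^3(\B\Gamma;\CC/\ZZ)\to H^4(\B\Gamma;\ZZ)$ is an isomorphism, and it sends $\widehat c_2(\rho)$ to $c_2(\rho)$ up to sign. This proves the first assertion.

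An irreducible representation of $\Gamma_0\times\mathsf C_l$ has the form $\rho_0\otimes\psi$, with $\rho_0$ irreducible and $\psi$ a character of $\mathsf C_l$. Its rank $n$ divides $|\Gamma_0|$ and so is prime to $l$. Hence its determinant $\det\rho_0\otimes\psi^n$ determines $\psi$. For fixed $\psi$, the rank and Chern classes of $\rho_0$ determine those of $\rho_0\otimes\psi$ by the tensor product formula, and they are recovered from them by restriction to $\Gamma_0$. The second assertion follows.
\end{proof}

\subsection{Classification of flat bundles by CCS-numbers}

\begin{theorem}\label{th:class}
Let $L=\Sp^3/\Gamma$ be a spherical $3$-manifold. If $\Gamma$ is not of dihedral type, then it is separated. If $\Gamma$ is of dihedral type $q$, then it is separated if and only if $q$ is prime, $q=4$ or $q=9$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} the question depends only on the abstract group, and we may assume $\Gamma=\Gamma_0$. Representations of rank one are determined by their determinants. We go through the list.

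\emph{Case $\mathsf{BO}$ and $\mathsf{BI}$.} We use the values in \cite[Tables~2 and~4]{ACR1}, whose common sign is irrelevant. For $\mathsf{BO}$, rank and determinant leave only one pair undistinguished. It has rank $2$, with second CCS-numbers $\frac1{48}$ and $\frac{25}{48}$. For $\mathsf{BI}$ there is one pair in each of the ranks $2$, $3$ and $4$, with second CCS-numbers $\{\frac1{120},\frac{49}{120}\}$, $\{\frac1{30},\frac{19}{30}\}$ and $\{\frac1{12},\frac56\}$. Both groups are separated.

\emph{Case $P'_{8\cdot3^a}$.} This group maps onto $\mathsf{BT}$ and has abelianization $\mathsf C_{3^a}$. Pull back irreducible representations of $\mathsf{BT}$ of ranks $1$, $2$ and $3$ with trivial determinant, and tensor them with all the characters. In these ranks we obtain $3^a$, $3^a$ and $3^{a-1}$ different determinants, respectively. Since
\[
 3^a+4\cdot3^a+9\cdot3^{a-1}=8\cdot3^a,
\]
there is exactly one irreducible representation for each of these ranks and determinants, and there are no others. The group is separated.

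\emph{Case $\mathsf{BD}_{2q}$, $q$ even.} Put $\zeta_m=e^{2\pi i/m}$. The irreducible representations of rank greater than one are given on the standard generators $b,c$ by
\[
 \rho_t(b)=\begin{pmatrix}0&1\\(-1)^t&0\end{pmatrix},\qquad
 \rho_t(c)=\begin{pmatrix}\zeta_{2q}^t&0\\0&\zeta_{2q}^{-t}\end{pmatrix},\qquad1\leq t\leq q-1,
\]
and $\rho_1$ is the natural one. The determinant records exactly the parity of $t$. Apply Proposition~\ref{prop:space} with $u=c_2$. The non-trivial powers of $c$ contribute to the sum
\[
 \sum_{\zeta^{2q}=1,\ \zeta\neq1}|1+\zeta+\dots+\zeta^{t-1}|^2=2qt-t^2.
\]
Each of the other $2q$ elements contributes $1$ if $t$ is odd and $0$ if $t$ is even. In both cases
\begin{equation}\label{eq:BD}
 \widehat c_{\rho_t,2}([L])=-\frac{t^2}{4q}\mod\ZZ.
\end{equation}
For $q=2$ there is only one $t$. For $q=4$ the squares $1,4,9$ are distinct modulo $16$. For $q\geq6$, the numbers $t=\frac q2+2$ and $s=\frac q2-2$ lie between $1$ and $q-1$, have the same parity, and satisfy $t^2-s^2=4q$. So the group is separated exactly for $q=2$ and $q=4$.

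\emph{Case $D_{2^aq}$, $q$ odd.} The irreducible representations of rank greater than one are
\[
 \rho_{t,w}(x)=\begin{pmatrix}0&1\\w&0\end{pmatrix},\qquad
 \rho_{t,w}(y)=\begin{pmatrix}\zeta_q^t&0\\0&\zeta_q^{-t}\end{pmatrix},\qquad
 1\leq t\leq\tfrac{q-1}2,\quad w^{2^{a-1}}=1.
\]
The determinant records exactly $w$. The subgroups $\langle x\rangle$ and $\langle y\rangle$ have coprime indices, so a class in $H^4(\B\Gamma;\ZZ)$ is determined by its restrictions to them. The restriction of $\rho_{t,w}$ to $\langle x\rangle$ does not depend on $t$. Its restriction to $\langle y\rangle$ has $c_2=-t^2v^2$, where $v$ is the first Chern class of $y\mapsto\zeta_q$, and $v^2$ generates $H^4(\B\langle y\rangle;\ZZ)\cong\ZZ/q$. Hence the group is separated if and only if the squares $t^2$ with $1\leq t\leq\frac{q-1}2$ are distinct modulo $q$.

This holds for $q$ prime. It also holds for $q=9$, where the squares are $1,4,0,7$. Any other odd $q\geq3$ is either $de$ with $d>e\geq3$, or $p^2$ with $p\geq5$ prime. In the first case take $(t,s)=(\frac{d+e}2,\frac{d-e}2)$, and in the second take $(t,s)=(2p,p)$. Then $1\leq s<t\leq\frac{q-1}2$ and $q$ divides $t^2-s^2$, so the group is not separated.
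\end{proof}

\begin{remark}
The classification conjectured in \cite{ACR2} concerns the groups $D_{2^aq}\times\mathsf C_l$ with $a\geq3$. By Theorem~\ref{th:class} it holds when $q$ is prime or $q=9$, and it fails for all other odd $q$, starting with $q=15$. The binary dihedral groups, which are included in \cite[Theorem~2]{ACR2}, also give exceptions. The smallest is $q=6$, the rational double point $D_8$: by \eqref{eq:BD}, both $\rho_1$ and $\rho_5$ have trivial determinant and second CCS-number $-\frac1{24}$. Theorem~\ref{th:class} concerns invariants of the link. It makes no claim about classifications which use the first Chern class of the full sheaf on a resolution, since that class is finer than $\widehat c_{\rho,1}$.
\end{remark}

Our last example shows that the failure of the conjecture is not only an effect of reducing modulo $\ZZ$.

\begin{example}
Embed $\Gamma=D_{16\cdot15}$ in $\mathrm U(2)$ by $\rho_{1,\zeta_8}$, so that it acts freely on $\Sp^3$. Let $\chi$ be the character of $\rho_{1,\zeta_8^3}-\rho_{4,\zeta_8^3}$. It vanishes outside the set of matrices $z\cdot\mathrm{diag}(\omega,\omega^{-1})$ with $z^8=\omega^{15}=1$ and $\omega\neq1$. On such a matrix its value is $z^3(\omega+\omega^{-1}-\omega^4-\omega^{-4})$. Partial fractions give
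\[
 \sum_{z^8=1}\frac{z^3}{(1-z^{-1}\omega)(1-z^{-1}\omega^{-1})}=\frac{-16}{(\omega-\omega^{-1})(\omega^4-\omega^{-4})}.
\]
Since $\omega^{16}=\omega$, the substitution $\omega\mapsto\omega^4$ fixes this expression and changes the sign of $\omega+\omega^{-1}-\omega^4-\omega^{-4}$. So the sum in \eqref{eq:donnelly} is zero as a rational number. These two non-isomorphic irreducible representations have the same rank, the same determinant, and the same value of \eqref{eq:donnelly} before reduction modulo $\ZZ$.
\end{example}

\end{document}
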